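\documentclass[11pt,a4paper]{article}

\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmagain}{Theorem \ref{thm:dense}}
\newtheorem*{coragain}{Corollary \ref{cor:int}}

\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\noindent{\Large \bfseries Geometric filling curves via half-planes}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Basmajian, Parlier and Souto proved that a closed hyperbolic surface carries an $\varepsilon$-dense closed geodesic whose length is at most a constant times $\frac1\varepsilon\log\frac1\varepsilon$. We give a short, self-contained proof, based on how the fundamental group moves half-planes.

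\vspace{1cm}

\section{Introduction}

The closed geodesics of a closed hyperbolic surface cover a dense subset of it, whereas the simple ones cover a nowhere dense subset \cite{BirmanSeries}. One can ask how much length a single closed geodesic needs in order to come close to every point.

Let $\M_g$ be the moduli space of closed orientable hyperbolic surfaces of genus $g\geq 2$. A curve on $X\in\M_g$ is \emph{$\varepsilon$-dense} if it passes within distance $\varepsilon$ of each point of $X$. The purpose of this note is to give a simpler proof of the main theorem of Basmajian, Parlier and Souto \cite{BPS}.

\begin{theorem}\label{thm:dense}
Each $X\in\M_g$ has a constant $C_X>0$ with the following property. Whenever $0<\varepsilon\leq\frac12$, some $\varepsilon$-dense closed geodesic $\gamma_\varepsilon$ on $X$ satisfies
$$
\ell(\gamma_\varepsilon)\leq C_X\,\frac1\varepsilon\log\left(\frac1\varepsilon\right).
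$$
\end{theorem}

As in \cite{BPS}, the bound on length gives a bound on self-intersections.

\begin{corollary}\label{cor:int}
After enlarging $C_X$, the geodesic $\gamma_\varepsilon$ can be chosen so that in addition
$$
i(\gamma_\varepsilon,\gamma_\varepsilon)\leq C_X\,\frac1{\varepsilon^2}\left(\log\left(\frac1\varepsilon\right)\right)^2.
$$
\end{corollary}

We keep the plan of \cite{BPS}: take about $\frac1\varepsilon$ segments that fill the surface, extend each by about $\log\frac1\varepsilon$, and find one closed geodesic that follows them all (Theorem \ref{thm:segments}). The difficulty is in the last step. In \cite{BPS}, and in Doan's extension to surfaces with cusps \cite{Doan}, the segments are prolonged until they cross an auxiliary filling geodesic at a definite angle. They are joined along that geodesic, with extra orthogonal arcs to correct the side on which they arrive. The lifts of the filling geodesic are then shown to be nested, and a trigonometric analysis of the extremal configuration gives the distance estimate.

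Here we put a half-plane at each end of each extended segment. Lemma \ref{lem:move} provides short deck transformations that nest these half-planes, and the closed geodesic corresponds to their product. There is no auxiliary curve, and there are no angles or sides to keep track of. The distance estimate (Lemma \ref{lem:close}) reduces to the convexity of a Euclidean strip.

The ingredients have familiar relatives. Without its length bound, Lemma \ref{lem:move} is a classical consequence of Eberlein's duality condition \cite[Chapter III]{Ballmann}. The idea of inserting a bounded group element to prevent cancellation appears in the work of Abels, Margulis and Soifer \cite{AMS}, and in the extension lemmas of Arzhantseva and Lysenok \cite{AL} and Yang \cite{Yang}. Locating an axis by nested sets is the usual ping-pong argument, and Theorem \ref{thm:segments} is a quantitative form of Bowen's specification property \cite{Bowen}. The proof below does not depend on any of these results.

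An area comparison shows that an $\varepsilon$-dense geodesic has length at least of order $\frac1\varepsilon$ \cite{BPS}. We do not address the logarithmic gap between the two bounds.

\section{Half-planes in $\Hyp$ and geodesics on surfaces}

Write $X=\Hyp/\Gamma$, let $D$ be the diameter of $X$, and fix $o\in\Hyp$. Every point of $\Hyp$ is within $D$ of the orbit $\Gamma o$. For $f\in\Gamma$ put $|f|=d(o,fo)$, so that $|f^{-1}|=|f|$ and $|ff'|\leq|f|+|f'|$. We use two standard facts about $\Gamma$ (see for instance \cite{Beardon}).

\begin{itemize}
\item Every non-trivial $w\in\Gamma$ is a translation along an axis, whose endpoints are the limits of $w^np$ as $n\to\pm\infty$, for any $p\in\Hyp$. The axis projects to a closed geodesic of length at most $|w|$, which depends only on the conjugacy class of $w$.
\item No point of $\partial\Hyp$ is fixed by all of $\Gamma$. (The stabilizer of such a point is solvable, and a surface group of genus at least $2$ is not.)
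\end{itemize}

We picture $\Hyp$ in the Klein model, which can be centered at any point. Geodesics are then chords of the unit disk, and a point at distance $r$ from the center has Euclidean norm $\tanh r$. Hence a closed half-plane at distance $r>0$ from the center is, up to rotation, the cap $\{x\geq\tanh r\}$. This cap lies in the strip $|y|\leq 1/\cosh r$ and has Euclidean diameter $2/\cosh r$.

Half-planes are open unless stated otherwise, and $A^c$ stands for $\Hyp\setminus A$.

\begin{lemma}\label{lem:move}
There is a constant $L$, depending only on $X$, such that for any two half-planes $A$ and $B$ some $f\in\Gamma$ satisfies
$$
f(A^c)\subset B\qquad\text{and}\qquad |f|\leq d(o,A)+d(o,B)+L.
$$
\end{lemma}

\begin{proof}
We first claim that there is an $R>0$ with the following property: if $P$ and $Q$ are closed half-planes at distance at least $R$ from $o$, then $bP\cap Q=\emptyset$ for some $b\in\Gamma$ with $|b|\leq R$.

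If not, then for every $n\geq1$ there are $P_n$ and $Q_n$ at distance at least $n$ from $o$ such that $bP_n$ meets $Q_n$ whenever $|b|\leq n$. In the model centered at $o$, their Euclidean diameters tend to $0$. Along a subsequence they therefore shrink to points $\xi$ and $\eta$ of $\partial\Hyp$. Isometries extend continuously to the closed disk, so $b\xi=\eta$ for all $b\in\Gamma$. Taking $b=1$ gives $\xi=\eta$, so $\Gamma$ fixes $\xi$. This contradiction proves the claim.

Now start at the point of $\overline A$ nearest to $o$, and move a distance $R+D$ deeper into $A$, along the geodesic perpendicular to its boundary. Choose $u\in\Gamma$ with $uo$ within $D$ of the point reached, and choose $v\in\Gamma$ in the same way for $B$. Then
$$
|u|\leq d(o,A)+R+2D,\qquad |v|\leq d(o,B)+R+2D,
$$
and both $d(uo,A^c)$ and $d(vo,B^c)$ are at least $R$. The claim thus applies to $P=u^{-1}(A^c)$ and $Q=v^{-1}(B^c)$. It gives $b$ with $|b|\leq R$ such that $vbu^{-1}(A^c)$ is disjoint from $B^c$. Take $f=vbu^{-1}$ and $L=3R+4D$.
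\end{proof}

The second lemma says that a geodesic is pinned down by two distant half-planes.

\begin{lemma}\label{lem:close}
Let $\varepsilon>0$, and extend a geodesic segment $c\subset\Hyp$ by $r=\arcsinh\frac1\varepsilon$ at both ends. Let $A$ and $B$ be the half-planes that lie beyond the two new endpoints and are bounded by the perpendiculars there. If a complete geodesic $\delta$ has one endpoint in the closure of $A$ and the other in the closure of $B$, then $d(p,\delta)<\varepsilon$ for all $p\in c$.
\end{lemma}

\begin{proof}
Center the model at $p$, with $c$ on the $x$-axis. The closures of $A$ and $B$ lie in the two opposite caps $\{|x|\geq\tanh r\}$. So the chord $\delta$ crosses the $y$-axis, and it stays in the strip $|y|\leq1/\cosh r$ because both its endpoints do (Figure \ref{fig:strip}). Therefore
$$
\tanh d(p,\delta)\leq\frac1{\cosh r}=\frac{\varepsilon}{\sqrt{1+\varepsilon^2}}=\tanh(\arcsinh\varepsilon)<\tanh\varepsilon.\qedhere
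$$
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\begin{scope}
\clip (0,0) circle (1);
\fill[gray!40] (0.92,-1) rectangle (1,1);
\fill[gray!40] (-1,-1) rectangle (-0.92,1);
\end{scope}
\draw (0,0) circle (1);
\draw[dashed] (-0.92,0.392) -- (0.92,0.392);
\draw[dashed] (-0.92,-0.392) -- (0.92,-0.392);
\draw[dotted] (-1,0) -- (1,0);
\draw[very thick] (-0.3,0) -- (0.45,0);
\fill (0,0) circle (0.025);
\draw[thick] (172:1) -- (18:1);
\node[below] at (0,0) {$p$};
\node[below] at (0.35,0) {$c$};
\node[above] at (-0.55,0.16) {$\delta$};
\node[left] at (-1,0) {$x\leq-\tanh r$};
\node[right] at (1,0) {$x\geq\tanh r$};
\end{tikzpicture}
\caption{A chord joining the two caps stays in the strip}\label{fig:strip}
\end{figure}

Together, the two lemmas give the main tool of \cite{BPS} (Theorem 2.4 there), with the same dependence on the segments and on $\varepsilon$.

\begin{theorem}\label{thm:segments}
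Each $X\in\M_g$ has a constant $K_X$ with the following property. Given $0<\varepsilon\leq1$ and geodesic segments $c_1,\dots,c_N$ on $X$, there is a closed geodesic $\gamma$ whose $\varepsilon$-neighborhood contains every $c_k$, and such that
$$
\ell(\gamma)\leq\sum_{k=1}^N\left(\ell(c_k)+2\log\left(\frac1\varepsilon\right)+K_X\right).
$$
\end{theorem}

\begin{proof}
Lift each $c_k$ to a segment $\tilde c_k$ that starts within $D$ of $o$. Let $A_k$ and $B_k$ be the half-planes attached to $\tilde c_k$ in Lemma \ref{lem:close}. They are disjoint from each other and from $\tilde c_k$, and
\begin{equation}\label{eq:dist}
d(o,A_k)+d(o,B_k)\leq\ell(c_k)+2r+2D,\qquad\text{where } r=\arcsinh\tfrac1\varepsilon\leq\log\tfrac3\varepsilon.
\end{equation}
Read indices modulo $N$. Lemma \ref{lem:move} gives $f_k\in\Gamma$ with
$$
f_k(A_{k+1}^c)\subset B_k\subset A_k^c\qquad\text{and}\qquad|f_k|\leq d(o,A_{k+1})+d(o,B_k)+L.
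$$
The cyclic products $w_k=f_kf_{k+1}\cdots f_{k+N-1}$ are all conjugate. Chaining the inclusions above, we get
$$
w_k(A_k^c)\subset B_k\subset A_k^c,\qquad\text{and hence}\qquad w_k^{-1}(B_k^c)\subset A_k\subset B_k^c.
$$
For $p\in\tilde c_k$ and $n\geq1$, it follows that $w_k^np\in B_k$ and $w_k^{-n}p\in A_k$. Thus $w_k$ is non-trivial, and its axis has one endpoint in the closure of $A_k$ and the other in the closure of $B_k$. By Lemma \ref{lem:close}, $\tilde c_k$ lies in the $\varepsilon$-neighborhood of this axis.

Since the $w_k$ are conjugate, their axes project to one closed geodesic $\gamma$. By \eqref{eq:dist},
$$
\ell(\gamma)\leq|w_1|\leq\sum_{k=1}^N|f_k|\leq\sum_{k=1}^N\bigl(\ell(c_k)+2r+2D+L\bigr),
$$
so we can take $K_X=L+2D+2\log3$.
\end{proof}

\section{Quantitative density}

It remains to choose the segments. The radii of a single disk are enough.

\begin{thmagain}
Each $X\in\M_g$ has a constant $C_X>0$ with the following property. Whenever $0<\varepsilon\leq\frac12$, some $\varepsilon$-dense closed geodesic $\gamma_\varepsilon$ on $X$ satisfies
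$$
\ell(\gamma_\varepsilon)\leq C_X\,\frac1\varepsilon\log\left(\frac1\varepsilon\right).
$$
\end{thmagain}

\begin{proof}
The closed disk of radius $D$ about $o$ projects onto $X$. Draw $N=\lceil2\pi\sinh(D)/\varepsilon\rceil$ equally spaced radii in it. A circle of radius $t\leq D$ about $o$ has length $2\pi\sinh t\leq N\varepsilon$, so every point of the disk is within $\frac\varepsilon2$ of one of the radii.

Apply Theorem \ref{thm:segments} to the projections of these radii, with $\frac\varepsilon2$ in place of $\varepsilon$. The resulting closed geodesic $\gamma_\varepsilon$ is $\varepsilon$-dense, and
$$
\ell(\gamma_\varepsilon)\leq N\left(D+2\log\left(\frac2\varepsilon\right)+K_X\right).
$$
We have $N\leq(1+2\pi\sinh D)/\varepsilon$ and $\log\frac1\varepsilon\geq\log2>\frac12$. The theorem follows with
$$
C_X=(1+2\pi\sinh D)(2D+2K_X+4).\qedhere
$$
\end{proof}

The density estimate in the unit tangent bundle \cite[Theorem 3.1]{BPS} is deduced there from the statement we reproved as Theorem \ref{thm:segments}, so it benefits from the same simplification. For completeness, we finish with the argument of \cite{BPS} for the corollary.

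\begin{coragain}
After enlarging $C_X$, the geodesic $\gamma_\varepsilon$ can be chosen so that in addition
$$
i(\gamma_\varepsilon,\gamma_\varepsilon)\leq C_X\,\frac1{\varepsilon^2}\left(\log\left(\frac1\varepsilon\right)\right)^2.
$$
\end{coragain}

\begin{proof}
We may assume $\gamma_\varepsilon$ is primitive, since passing to the primitive geodesic that it covers keeps its image and does not increase its length. Let $\rho$ be half the injectivity radius of $X$, and cut $\gamma_\varepsilon$ into $m=\lceil\ell(\gamma_\varepsilon)/\rho\rceil$ arcs of length at most $\rho$. Each arc is embedded and any two cross at most once, so $i(\gamma_\varepsilon,\gamma_\varepsilon)\leq m^2$. By Theorem \ref{thm:dense}, $m$ is at most a constant, depending only on $X$, times $\frac1\varepsilon\log\frac1\varepsilon$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AMS}
H.~Abels, G.~A. Margulis and G.~A. Soifer.
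Semigroups containing proximal linear maps.
\emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{AL}
G.~N. Arzhantseva and I.~G. Lysenok.
Growth tightness for word hyperbolic groups.
\emph{Math. Z.} 241 (2002), 597--611.

\bibitem{Ballmann}
W.~Ballmann.
\emph{Lectures on Spaces of Nonpositive Curvature}.
DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BPS}
A.~Basmajian, H.~Parlier and J.~Souto.
Geometric filling curves on surfaces.
\emph{Bull. London Math. Soc.} 49 (2017), 660--669. arXiv:1610.08404.

\bibitem{Beardon}
A.~F. Beardon.
\emph{The Geometry of Discrete Groups}.
Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{BirmanSeries}
J.~S. Birman and C.~Series.
Geodesics with bounded intersection number on surfaces are sparsely distributed.
\emph{Topology} 24 (1985), 217--225.

\bibitem{Bowen}
R.~Bowen.
Periodic orbits for hyperbolic flows.
\emph{Amer. J. Math.} 94 (1972), 1--30.

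\bibitem{Doan}
N.~M. Doan.
Geometric filling curves on punctured surfaces.
\emph{Glasgow Math. J.} 65 (2023). arXiv:2012.02461.

\bibitem{Yang}
W.~Yang.
Statistically convex-cocompact actions of groups with contracting elements.
\emph{Int. Math. Res. Not.} (2019). arXiv:1612.03648.

\end{thebibliography}

\end{document}
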